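\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wid}{\operatorname{wd}}

\title{Feynman propagators from the elliptic scattering equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{One-loop CHY formulas are motivated by scattering equations on an elliptic curve, but they are evaluated on a nodal sphere. We evaluate the $n$-gon on the smooth curves themselves. We first show that the algebraic prescription of Cardona and Gomez has no solutions for a generic value of its loop variable. We then fix the flux through a cycle, following Casali and Tourkine, and sum the inverse Jacobian over all solutions, with no restriction to a fundamental domain. For every $n\geq4$, generic real external momenta in $D\geq n$ dimensions and almost every complex loop momentum, we prove that this sum converges absolutely. It equals the Feynman $n$-gon, with quadratic propagators, summed over the shifts of the loop momentum by external momenta. This gives an exact form of the $n$-gon conjecture on the torus at fixed loop momentum.}

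\begin{document}
\maketitle

\section{Introduction}

Cachazo, He and Yuan (CHY) write massless tree amplitudes as sums over the solutions of the scattering equations
\begin{equation}
\sum_{b\neq a}\frac{k_a\cdot k_b}{\sigma_a-\sigma_b}=0,\qquad a=1,\dots,n,
\end{equation}
for $n$ punctures on a sphere \cite{CHY1,CHY2}. The formulas were proved for scalars and gluons in \cite{DG}, and they follow from the ambitwistor string \cite{MS}.

The same string gives scattering equations on a torus \cite{ACS}. Casali and Tourkine put them in a holomorphic form, solved them near a triple cut, and suggested that the sum of the inverse Jacobian over the solutions is a sum of scalar $n$-gons \cite{CT}. This is the $n$-gon conjecture. Geyer, Mason, Monteiro and Tourkine used a residue argument to pass to a nodal sphere, where they established the $n$-gon with propagators linear in the loop momentum \cite{GMMT1,GMMT2}; see also \cite{HY,BBBDF}. Cardona and Gomez proposed an algebraic version on a plane cubic. It leads to the same nodal formula and to a recurrence relation for it \cite{CG,CG2}.

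Later work obtained quadratic propagators by adding punctures \cite{GLT}, deforming the equations \cite{FGLMS}, or choosing special integrands \cite{FHZZ,DZZ}. All these constructions live on a sphere. Yu, Zhang and Zhang argued from the null string that the modulus should range over the whole strip $|\re\tau|\le\frac12$, and derived the Schwinger form of the $n$-gon without solving the scattering equations \cite{YZZ}.

To our knowledge, the sum over solutions on smooth curves has never been evaluated. The residue argument of \cite{GMMT2} does not do it. It cancels boundary terms by modular transformations, which rescale the loop momentum. Moreover, we will see that the torus equations of \cite{GMMT2} and of \cite{CG} have no solutions when their loop variable is held at a generic value.

In this paper we evaluate the sum for the equations of \cite{CT}. The result reads
\begin{equation}\label{intro}
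\sum_{\text{all solutions}}\frac1{\J}
=\sum_{m\in\Z^{n-1}}\ \sum_{\rho\in S_{n-1}}\ \prod_{j=0}^{n-1}
\frac{2}{(\ell+m\cdot k+k_{\rho_1}+\dots+k_{\rho_j})^2}\,,
\end{equation}
where $\J$ is the Jacobian and $m\cdot k=\sum_{a<n}m_ak_a$. The hypotheses are given in section \ref{sec:prescription}.

Some remarks may help the reader. Every term on the left comes from a smooth curve, and every propagator on the right is a Feynman propagator. No shift of $\ell$ and no loop integration is needed to compare the two sides. The sum over $m$ cannot be avoided, because the left side is invariant under $\ell\to\ell+k_a$. It runs over the routings of the loop momentum in each graph. The solutions are infinite in number wherever the right side is non-zero. A related feature, infinite families of complex saddles, appears in one-loop string amplitudes \cite{BEM}. As at tree level \cite{ABHY}, we read the equations as a map to kinematic space, and the sum as a pushforward. The main work is to control this map near collisions of punctures and near the real $\tau$ axis.

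The paper is organized as follows. Section \ref{sec:curve} collects facts on elliptic curves, and section \ref{sec:eqs} sets up the equations. Section \ref{sec:prescription} states the theorem. We prove convergence in section \ref{sec:conv}, apply a residue theorem in section \ref{sec:res}, and compute the contribution of the node in section \ref{sec:nodal}. There we also solve the recurrence of \cite{CG}. Section \ref{sec:example} treats four particles, and section \ref{sec:disc} concludes.

\section{Elliptic Curve}\label{sec:curve}

Take a smooth cubic $y^2=z(z-\lambda_1)(z-\lambda_2)$ with a chosen a-cycle, and let $dx$ be the multiple of $dz/y$ with a-period $2\pi i$. The curve is then $\C/\Lambda$, with
\begin{equation}
\Lambda=2\pi i\Z+t\Z,\qquad t=2\pi i\tau,\qquad T:=-\re t>0 .
\end{equation}
Here $t$ is defined modulo $2\pi i$. The area is $2\pi T$, and the a-cycle pinches as $T\to\infty$. Below, $C$ denotes constants that may change from line to line.

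\subsection{Theta functions}

Let $\vartheta(x)=(e^{x/2}-e^{-x/2})\prod_{j\ge1}(1-e^{jt+x})(1-e^{jt-x})$, and define
\begin{equation}\label{gh}
\begin{aligned}
g&=\partial_x\log\vartheta=\frac12\coth\frac x2+\sum_{j\ge1}\left[\frac{e^{jt-x}}{1-e^{jt-x}}-\frac{e^{jt+x}}{1-e^{jt+x}}\right],\\
h&=\partial_t\log\vartheta=-\sum_{j\ge1}j\left[\frac{e^{jt-x}}{1-e^{jt-x}}+\frac{e^{jt+x}}{1-e^{jt+x}}\right].
\end{aligned}
\end{equation}
We use the standard identities
\begin{equation}\label{ids}
\vartheta(x+t)=-e^{-x-t/2}\vartheta(x),\qquad 2h\simeq g^2+g',\qquad g'\simeq-\wp ,
\end{equation}
where $\simeq$ means equality up to a function of $t$ alone.

Put $\xi(x)=\re x/\re t$ and
\begin{equation}\label{hat}
\hat g=g+\xi,\qquad \hat h=\tfrac12(\hat g^2-\wp)\simeq h+\xi g+\tfrac12\xi^2 .
\end{equation}
The function $\hat g$ is odd and $\Lambda$-periodic. It behaves as $1/x$ at the origin, and elsewhere $\partial_{\bar x}\hat g=-\pi/\text{area}$. These properties determine it. Hence $\hat g$ and $\hat h$ depend only on $(x,\Lambda)$, and are homogeneous of degrees $-1$ and $-2$.

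\subsection{Reduced bases}

Choose a basis $\omega_1,\omega_2$ of $\Lambda$ with $\omega_2/\omega_1$ in the standard fundamental domain. Then $\delta=|\omega_1|$ is the length of the shortest non-zero vector, and
\begin{equation}\label{delta}
\min(T,2\pi)\le\delta\le2\pi,\qquad \delta^2\le\delta|\omega_2|\le 4\pi T/\sqrt3 .
\end{equation}
Let $\Pi=\{\alpha\omega_1+\beta\omega_2:|\alpha|,|\beta|\le\frac12\}$, and let $d(x)$ be the distance from $x$ to $\Lambda$. For $\omega_1=2\pi i$, the series \eqref{gh} gives $|\hat g|\le C(1+1/d)$. Rescale to a general lattice, and note that $|\xi|\le C/\delta$ on $2\Pi$. This gives
\begin{equation}\label{gbound}
|g(x)|\le C\left(\frac1\delta+\frac1{d(x)}\right),\qquad x\in2\Pi ,
\end{equation}
uniformly in $t$.

The half cylinder of values of $t$ is covered by images of the fundamental domain, which we call {\bf tiles}. We need two counts in the band $Y/2\le T\le Y$, for $Y\le1$.

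First, in this band
\begin{equation}\label{area}
\text{area}\{t:\delta\le2\Delta\}\le 8\Delta^2 .
\end{equation}
Indeed, by \eqref{delta} the shortest vector is not $\pm2\pi i$, so it can be written as $c_1t+2\pi ic_2$ with $1\le c_1\le4\Delta/Y$. For each $c_1$, $\im t$ is confined to a set of length at most $4\Delta$.

Second, the part of the band with $\Delta\le\delta\le2\Delta$ meets at most $C/Y$ tiles. A tile is determined by the integers in $2\pi i=c_3\omega_2+c_4\omega_1$. Comparing areas gives $|c_3|\le\delta/T\le4\Delta/Y$ and $|c_4|\le|\omega_2|/T\le C/\Delta$. Since $Y/4\le\Delta\le2\pi$, the count follows.

\section{Elliptic Scattering Equations}\label{sec:eqs}

The external momenta are null and sum to zero. We write $r=n-1$, $s_{ab}=k_a\cdot k_b$ and $k_I=\sum_{a\in I}k_a$.

\subsection{The meromorphic differential}

The differential with residues $k_a$ at the points $(\sigma_a,y_a)$ is written in \cite{CG} as
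\begin{equation}\label{CGomega}
\Omega^\mu=\left[q^\mu+\frac12\sum_{a=1}^nk_a^\mu\,\frac{y+y_a}{z-\sigma_a}\right]\frac{dz}y .
\end{equation}
There $q^\mu$ is held fixed, and $\Omega^2=0$ is meant to determine the punctures and the modulus. However, as $z\to\infty$ we have $y=O(z^{3/2})$, while momentum conservation gives $\sum_ak_a/(z-\sigma_a)=O(z^{-2})$. The bracket therefore tends to $q^\mu$. Once the residues of $\Omega^2$ vanish, $\Omega^2$ is a constant multiple of $dz^2/y^2$, so
\begin{equation}
\Omega^2=q^2\,dz^2/y^2 .
\end{equation}
The last equation is thus $q^2=0$. It does not involve the modulus, and for generic $q$ there are no solutions.

The same applies to the differential $P$ in eq.~(2.3) of \cite{GMMT2}, which equals $2\pi i\,\ell\,dz$ at its reference point $z_0$. In both papers the loop momentum is later shifted by a vector that depends on the punctures. The resulting nodal formulas are not affected by our observation.

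We therefore use the parametrization of \cite{CT},
\begin{equation}\label{omega}
\Omega^\mu=\Big[\ell^\mu+\sum_{a=1}^nk_a^\mu\,g(x-x_a)\Big]dx .
\end{equation}
When the punctures lie in a strip $c<\re x<c+T$, the vector $\ell$ is the flux $\frac1{2\pi i}\oint\Omega$ through the a-cycle $\re x=c$. In \cite{CG} the loop momentum is identified with this flux on the nodal curve. Here we fix the flux at every value of the modulus.

\subsection{Scattering equations}

With $x_{ab}=x_a-x_b$, consider the potential
\begin{equation}
W=\tfrac12\,t\,\ell^2+\sum_a\ell\cdot k_a\,x_a+\sum_{a<b}s_{ab}\log\vartheta(x_{ab}) .
\end{equation}
Its derivatives are $E_0=\partial_tW=u_0-U_0$ and $E_a=\partial_{x_a}W=u_a-U_a$, where
\begin{equation}\label{U}
u_0=\tfrac12\ell^2,\quad u_a=\ell\cdot k_a,\qquad
U_0=-\sum_{a<b}s_{ab}h(x_{ab}),\quad U_a=-\sum_{b\ne a}s_{ab}g(x_{ab}) .
\end{equation}

Write $g_a=g(x-x_a)$ and $H=g^2+g'$. The addition formula for $\wp$ gives
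\[
2g_ag_b\simeq2g(x_{ab})(g_a-g_b)+H(x-x_a)+H(x-x_b)+H(x_{ab}) .
\]
Multiply by $s_{ab}$, sum over $a<b$, and use \eqref{ids} and momentum conservation. The result is
\begin{equation}
\Omega^2=2\Big[E_0+\sum_{a=1}^nE_a\,g(x-x_a)\Big]dx^2,\qquad \sum_{a=1}^nE_a=0 .
\end{equation}
We fix translations by setting $x_n=0$. Then $\Omega^2=0$ is equivalent to the $n$ equations
\begin{equation}\label{SE}
U(t,x)=u,\qquad u=(u_0,u')=(u_0,u_1,\dots,u_r) .
\end{equation}
We also write $U=(U_0,U')$. The map $U$ is holomorphic on
\[
X=\{(t,x_1,\dots,x_r)\in(\C/2\pi i\Z)^n:\ T>0,\ x_{ab}\notin\Lambda\text{ for all }a\ne b\} .
\]

\subsection{Lattice shifts}

By \eqref{ids}, replacing $x_a$ by $x_a+t$ in $W$ is the same as replacing $\ell$ by $\ell+k_a$, up to a constant. Let $G=(s_{ab})_{a,b\le r}$ be the Gram matrix, and for $m\in\Z^r$ put
\begin{equation}
P_m=\tfrac12(\ell+m\cdot k)^2=u_0+m\cdot u'+\tfrac12\,m\cdot Gm .
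\end{equation}
Then
\begin{equation}\label{shift}
U(t,x+mt)=u\quad\Longleftrightarrow\quad U(t,x)=(P_m,\,u'+Gm).
\end{equation}
Both changes of variables have unit Jacobian. At fixed $\ell$ the equations are not periodic in $x_a\to x_a+t$, and their natural domain is the whole of $X$.

\section{Scattering Amplitude Prescription}\label{sec:prescription}

Let
\begin{equation}
\J=\det\frac{\partial(U_0,\dots,U_r)}{\partial(t,x_1,\dots,x_r)},\qquad
\J'=\det\frac{\partial(U_1,\dots,U_r)}{\partial(x_1,\dots,x_r)} .
\end{equation}
On the solutions, $\J$ is the Jacobian of \cite{CT} up to a numerical factor. For integers $p\ge0$ we define
\begin{equation}
{\cal A}_p(\ell)=\sum_{(t,x)\in X,\ U(t,x)=u}\frac{e^{pt}}{\J(t,x)} .
\end{equation}
The $n$-gon prescription is ${\cal A}_0$. We compare it with the Feynman integrand
\begin{equation}
{\cal I}_{\rm F}(\ell)=\sum_{\rho\in S_{n-1}}\prod_{j=0}^{n-1}\frac2{(\ell+k_{\rho_1}+\dots+k_{\rho_j})^2}\,.
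\end{equation}

\begin{theorem}
Let $4\le n\le D$. Let $k_1,\dots,k_n\in\R^{1,D-1}$ be null vectors with sum zero, and let $k_1,\dots,k_{n-1}$ be linearly independent. For almost every $\ell\in\C^D$, all solutions of \eqref{SE} have $\J\neq0$, and
\begin{equation}\label{main}
{\cal A}_0(\ell)=\sum_{m\in\Z^{n-1}}{\cal I}_{\rm F}(\ell+m\cdot k),\qquad
{\cal A}_p(\ell)=0\quad(p\ge1).
\end{equation}
All the series converge absolutely, both almost everywhere and in $L^1(K)$ for each compact set $K$ of values of $u$. The solutions with $T<\epsilon$ contribute $O(\sqrt\epsilon)$ in $L^1(K)$.
\end{theorem}

The identities with $p\geq1$ show that $e^t$ takes infinitely many values on the solutions whenever ${\cal A}_0\ne0$. Otherwise, a polynomial in $e^t$ that vanishes at these values and equals $1$ at the origin would give ${\cal A}_0=0$.

The proof occupies sections \ref{sec:conv}--\ref{sec:nodal}. We begin with three observations.

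\begin{itemize}
\item The map $\ell\mapsto u$ is a submersion off the span of the $k_a$. So it suffices to treat almost every $u\in\C^n$. We take $K=\{|u|\le R\}$, in the maximum norm. Constants may depend on $R$ and on the $k_a$.

\item A real subspace that contains two non-proportional null vectors contains a timelike vector, so the metric on it is non-degenerate. In particular, $G$ is real and invertible.

\item By Sard's theorem, almost every $u$ is a regular value of $U$. The real Jacobian of $U$ is $|\J|^2$. For measurable $B\subset X$, the area formula therefore gives
\begin{equation}\label{push}
\int du\sum_{B\cap U^{-1}(u)}\frac1{|\J|}=\int_B|\J|,\qquad
\int du\,\phi(u)\sum_{B\cap U^{-1}(u)}\frac1\J=\int_B\phi(U)\,\overline\J .
\end{equation}
The second formula holds for bounded $\phi$ when the first integral is finite. Here and below, the measure is Lebesgue measure.
\end{itemize}

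\section{Convergence of the Sum over Solutions}\label{sec:conv}

By \eqref{push}, we must show that $|\J|$ is integrable on $U^{-1}(K)$. We do this by bounding the number of solutions in suitable cells, and the volume of the part of each cell that maps to $K$.

\subsection{Solutions in a cell}

For fixed $t$, the sets $\Pi+jt$, $j\in\Z$, cover $\C/2\pi i\Z$ and overlap only in measure zero. A {\bf cell} is given by a tile, lifted to the $t$-plane, and a vector $m\in\Z^r$. It consists of the points with $t$ in the tile and $x=\tilde x+mt$, $\tilde x\in\Pi^r$.

\begin{lemma}\label{valence}
There is a constant $N_0$ such that, for every $u$, each cell contains at most $N_0$ non-degenerate solutions of $U=u$. The same holds for $U'=u'$ when any one of the coordinates $t,\tilde x_1,\dots,\tilde x_r$ is held fixed.
\end{lemma}

\begin{proof}
The structure $\R_{\rm an,exp}$, generated by restricted analytic functions and the real exponential, is o-minimal \cite{vdDM}. In an o-minimal structure, the members of a definable family of sets have a bounded number of connected components \cite[ch.~3]{vdD}. Non-degenerate solutions are isolated, so it is enough to show that our solution sets belong to one definable family. The definability of elliptic functions that we need is known \cite{PS}, and is easy to check here.

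Take first $\omega_1=2\pi i$, $\omega_2=t$ and $x\in\Pi$. The sum in the series \eqref{gh} for $g$ is a holomorphic function of $e^t$ and $e^{t\pm x}$, and these variables stay in a compact subset of the unit polydisc. The same is true for the Fourier series of $\wp$. The complex exponential is definable on horizontal strips. By periodicity and homogeneity, $\hat g$ and $\hat h$ are therefore definable functions of $(x,\omega_1,\omega_2)$, for all reduced bases and $x\in2\Pi\setminus\Lambda$.

By \eqref{hat} and $\sum_{a<b}s_{ab}=0$, the map $U$ on a cell is a polynomial in $\hat g(\tilde x_{ab})$, $\hat h(\tilde x_{ab})$ and $\xi(x_{ab})$. The cell enters only through $m$ and the four integers that express $(2\pi i,t)$ in the basis $(\omega_1,\omega_2)$. Regarding these integers, $u$, and any fixed coordinate as real parameters gives the required family.
\end{proof}

If $B$ lies in one cell, the area formula now gives $\int_B|\J|^2\le N_0\vol U(B)$. By the Cauchy--Schwarz inequality,
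\begin{equation}\label{CS}
\int_B|\J|\le\big(N_0\,\vol B\,\vol U(B)\big)^{1/2}.
\end{equation}
The same inequality holds for $\J'$ and $U'$ at fixed $t$.

\subsection{Collisions of punctures}

Define $B_m(t)=\{\tilde x\in\Pi^r:|U'(t,\tilde x+mt)|\le R\}$. For large $m$, the punctures must nearly collide on this set, which makes it small.

\begin{lemma}\label{volume}
Let $S$ be a subset of a tile on which $T\le Y$ and $\Delta\le\delta\le2\Delta$. Let $\mu$ be a finite measure on $S$, and put $b_m=\int_S\vol B_m(t)\,d\mu(t)$. Then
\begin{equation}\label{volbound}
\sum_{m\in\Z^r}\sqrt{b_m}\le C\,\mu(S)^{1/2}\,(Y/\Delta)^{r/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{shift}, the condition defining $B_m(t)$ is $|U'(t,\tilde x)-Gm|\le R$. Since $G$ is invertible, each $\tilde x$ belongs to a bounded number of the sets $B_m(t)$.

Join the $n$ punctures by a spanning tree $\Gamma$ of least total length for the distances $d(\tilde x_{ab})$. There are finitely many trees, so we may restrict to the points with a given $\Gamma$. Removing an edge $e$, of length $d_e$, separates a set $I_e$ from the puncture $n$. By minimality, $d(\tilde x_{ab})\ge d_e$ whenever $a\in I_e$ and $b\notin I_e$.

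Only such pairs survive in $\sum_{a\in I_e}U_a$, because $g$ is odd. So \eqref{gbound} gives, on $B_m(t)$,
\begin{equation}
|M_e(m)|\le C_0\left(\frac1\Delta+\frac1{d_e}\right),\qquad M_e(m):=\sum_{a\in I_e}(Gm)_a .
\end{equation}
The $r$ real linear forms $M_e$ are independent. Let $\nu_e\ge0$ be the least integer with $|M_e(m)|\le2^{\nu_e+1}C_0/\Delta$, and put $|\nu|=\sum_e\nu_e$. At most $C\Delta^{-r}2^{|\nu|}$ vectors $m$ have a given label $\nu$.

If $\nu_e\ge1$, then $d_e\le2^{1-\nu_e}\Delta$. The edge differences are volume-preserving coordinates on $(\C/\Lambda)^r$, and $\Delta^2\le CY$. So the difference along $e$ is confined to an area $CY4^{-\nu_e}$. This is also true for $\nu_e=0$, since the curve has area at most $2\pi Y$.

By the bounded overlap, the $b_m$ with label $\nu$ add up to at most $C\mu(S)Y^r4^{-|\nu|}$. By Cauchy--Schwarz, their square roots add up to at most
\begin{equation}\label{label}
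C\mu(S)^{1/2}(Y/\Delta)^{r/2}\,2^{-|\nu|/2}.
\end{equation}
Summing over $\nu$ proves the lemma.
\end{proof}

\subsection{The two ends of the modulus}\label{sec:ends}

We now combine \eqref{CS} with Lemma \ref{volume}, taking $\mu$ to be area.

\paragraph{Small $T$.} Consider the region $Y/2\le T\le Y\le1$, $\Delta\le\delta\le2\Delta$. It has area at most $8\Delta^2$ and meets at most $C/Y$ tiles. So the square roots of the areas of its pieces add up to at most $C\Delta Y^{-1/2}$. Its contribution to $\int_{U^{-1}(K)}|\J|$ is therefore at most
\[
C\,\Delta\,Y^{-1/2}(Y/\Delta)^{r/2}=C\,Y^{1/2}(Y/\Delta)^{r/2-1}.
\]
Since $r\ge3$, the sum over dyadic $\Delta\ge Y/4$ is $O(Y^{1/2})$. Summing over dyadic $Y$ shows that $T<\epsilon$ contributes $O(\sqrt\epsilon)$.

\paragraph{Intermediate $T$.} The range $1\le T\le2\pi$ meets finitely many tiles, and contributes a finite amount.

\paragraph{Large $T$.} For $T\ge2\pi$ there is one tile, and $\delta=2\pi$. Place the numbers $\re x_a$ on a circle of length $T$, and cut it at the largest gap. This selects a representative of each configuration modulo the shifts $x\to x+mt$, uniquely outside a null set. Call the set of representatives ${\cal D}_T$. With $\wid(x)=\max_{a,b}|\re x_{ab}|$, we have
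\begin{equation}\label{DT}
\{\wid<T/2\}\subset{\cal D}_T\subset\{\wid\le T-T/n\}.
\end{equation}
Each cell meets at most $3^r$ translates of ${\cal D}_T$, and conversely.

On ${\cal D}_T$, the series \eqref{gh} gives $U_0=O(e^{-T/n})$. By \eqref{shift}, a solution in ${\cal D}_T+mt$ requires $|P_m|\le Ce^{-T/n}$. This confines $u_0$ to a small disc once $u'$ is given. So the part of a cell with $j\le T\le j+1$ has an image in $K$ of volume at most $Ce^{-2j/n}$. This band then contributes at most $Cj^{r/2}e^{-j/n}$, which is summable.

This proves the convergence statements for ${\cal A}_p$, since $|e^{pt}|\le1$.

\section{The Global Residue Theorem}\label{sec:res}

We follow the idea of \cite{GMMT1,CG}, and trade the equation for the modulus for a pole at the node. We do it after smearing in $u$, so that the boundary terms can be estimated.

Let $\phi$ be a smooth function supported in $K$, and set
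\begin{equation}\label{psi}
\psi(u)=\frac1\pi\int_\C\frac{\phi(v,u')}{u_0-v}\,d^2v .
\end{equation}
Then $\psi$ is smooth and bounded, vanishes for $|u'|>R$, and satisfies $\partial\psi/\partial\bar u_0=\phi$. Define
\begin{equation}
F(t)=\int_{(\C/2\pi i\Z)^r}\psi(U)\,\overline{\J'} .
\end{equation}
Applying \eqref{CS} at fixed $t$, and Lemma \ref{volume} with $\mu$ a point mass, gives
\begin{equation}\label{Fbound}
|F(t)|\le C\,(T/\delta)^{r/2}.
\end{equation}

Let $\chi(T)$ be smooth, with compact support in $(0,\infty)$. Consider the $(2n-1)$-form
\[
\beta=\chi\,e^{pt}\,\psi(U)\ dt\wedge dx_1\wedge\dots\wedge dx_r\wedge d\overline U_1\wedge\dots\wedge d\overline U_r .
\]
It already contains all the holomorphic differentials. Hence $d\beta$ is a constant multiple of the volume form times
\begin{equation}\label{dbeta}
e^{pt}\left[\chi\,\phi(U)\,\overline\J+\partial_{\bar t}\chi\ \psi(U)\,\overline{\J'}\right],
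\end{equation}
which is integrable by the estimates above. We claim that $\int_Xd\beta=0$. There are two possible boundaries.

\paragraph{Large $\re x_a$.} Insert $\eta_M=\eta(\xi(x_1)/M,\dots,\xi(x_r)/M)$, where $\eta$ is smooth, has compact support and equals $1$ near the origin. The support of $\chi$ meets finitely many tiles. In the coordinates $(t,\tilde x)$ of any cell over it, $|d\eta_M|\le C/M$.

In these coordinates, the coefficients of $\beta$ are bounded by a constant times the $r\times r$ minors of $\partial U'/\partial(t,\tilde x)$, and vanish unless $|U'|\le R$. Fix the coordinate that a given minor omits, which ranges over a bounded set, and apply the area formula with Lemma \ref{valence}. This shows that the coefficients of $\beta$ have bounded $L^2$ norm on each cell. By Cauchy--Schwarz and Lemma \ref{volume},
\[
\int|d\eta_M\wedge\beta|\le\frac CM\sum_{\rm tiles}\sum_m\sqrt{b_m}\ \longrightarrow\ 0\qquad(M\to\infty).
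\]

\paragraph{Collisions.} For fixed $M$, the form $\eta_M\beta$ has square-integrable coefficients. Its support is compact once the hypersurfaces $x_{ab}\in\Lambda$ are restored, and it meets finitely many of them. Near each one, take a holomorphic defining function $\zeta$ and a cutoff that rises from $0$ at $|\zeta|=\varepsilon^2$ to $1$ at $|\zeta|=\varepsilon$, as a function of $\log|\zeta|/\log\varepsilon$. The $L^2$ norm of its gradient tends to zero with $\varepsilon$. So these hypersurfaces give no boundary term, and the claim follows from Stokes' theorem.

\medskip
Since $\partial_{\bar t}\chi=-\frac12\chi'(T)$, we have shown that
\begin{equation}\label{GRT}
\int_X\chi\,e^{pt}\phi(U)\,\overline\J=\frac12\int dT\,\chi'(T)\int_0^{2\pi}d(\im t)\ e^{pt}F(t).
\end{equation}
Let $\chi$ rise from $0$ to $1$ on $[\epsilon,2\epsilon]$, with $|\chi'|\le C/\epsilon$, and fall back to $0$ on $[1/\epsilon,1/\epsilon+1]$. As $\epsilon\to0$, the left side tends to $\int\phi\,{\cal A}_p\,du$, by \eqref{push}.

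The band $[\epsilon,2\epsilon]$ does not contribute in the limit. On it, $F$ is bounded, because $\delta\geq T$. By \eqref{area}, the part with $\delta\le\epsilon^{3/4}$ has area $O(\epsilon^{3/2})$, and so contributes $O(\epsilon^{1/2})$. On the rest, \eqref{Fbound} gives $F=O(\epsilon^{r/8})$. This estimate takes the place of the modular cancellation in \cite{GMMT2}.

We show next that $F(t)$ has a limit $F_\infty$ as $T\to\infty$, uniformly in $\im t$. Then \eqref{GRT} gives
\begin{equation}\label{limit}
\int\phi\,{\cal A}_0\,du=-\pi F_\infty,\qquad\int\phi\,{\cal A}_p\,du=0\quad(p\ge1).
\end{equation}

\section{Nodal Singularities}\label{sec:nodal}

\subsection{The limit $T\to\infty$}\label{sec:limit}

Let $U^0$ and $\J^0$ be obtained from $U'$ and $\J'$ by replacing $g(x)$ with $\frac12\coth\frac x2$. Define the nodal sum
\begin{equation}
N(u')=\sum_{U^0(x)=u'}\frac1{\J^0(x)}\,,
\end{equation}
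over solutions with distinct $x_a\in\C/2\pi i\Z$. For $T\geq2\pi$ we write
\begin{equation}\label{Fsplit}
F(t)=\sum_{m\in\Z^r}\int_{{\cal D}_T}\psi\big(U(t,x+mt)\big)\,\overline{\J'(t,x)},
\end{equation}
and split ${\cal D}_T$ into the shells $j\le\wid(x)<j+1$.

In a shell with $j\ge1$, some gap between consecutive values of $\re x_a$ is at least $j/n$. The gap at which the circle was cut is at least as large. Let $I$ be the set of punctures to the right of the first gap. Then $j/n\le\re x_{ab}\le T-j/n$ for $a\in I$ and $b\notin I$, so $g(x_{ab})=\frac12+O(e^{-j/n})$. Hence $\sum_{a\in I}U_a$ is within $Ce^{-j/n}$ of a constant. The image of the shell under $U'$ therefore meets any ball of radius $R$ in volume at most $Ce^{-2j/n}$.

The proof of Lemma \ref{volume} applies to the shell, with $Y$ replaced by $j+1$, since each edge difference is now confined to an area $C(j+1)$. By \eqref{CS} and \eqref{label}, the terms of \eqref{Fsplit} with shell $j$ and label $\nu$ contribute at most
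\begin{equation}\label{dom}
C\,(j+1)^{r/2}\,e^{-j/n}\,2^{-|\nu|/2}
\end{equation}
in absolute value. This bound is summable and independent of $T$. Each label contains finitely many $m$, so we may take the limit for each $m$ and each shell separately.

By \eqref{DT}, a fixed shell does not depend on $T$ once $T$ is large, and it has finite volume. On it the integrand converges pointwise, because $U(t,x)\to(0,U^0(x))$ together with its derivatives. The integrand is also bounded in $L^2$, by Lemma \ref{valence}. By Vitali's theorem the integrals converge, along any sequence with $T\to\infty$.

Let $u_0^{(m)}(u')$ be the value of $u_0$ at which $P_m=0$. Using \eqref{shift} and the area formula, we obtain
\[
F_\infty=\sum_m\int du'\ \psi\big(u_0^{(m)}(u'),u'\big)\,N(u'+Gm).
\]
By \eqref{psi}, $-\pi\psi(u_0^{(m)},u')=\int\phi(u)\,d^2u_0/P_m$. So \eqref{limit} becomes
\begin{equation}\label{nodalsum}
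\int\phi\,{\cal A}_0\,du=\sum_{m\in\Z^r}\int\phi\,\frac{N(u'+Gm)}{P_m}\,du .
\end{equation}
Thus each lattice shift of the loop momentum contributes one copy of the nodal formula.

\subsection{The nodal sum}

Put $u_n=-\sum_{a=1}^ru_a$ and, for a non-empty proper subset $I\subset\{1,\dots,n\}$,
\[
L_I(u')=\sum_{a\in I}u_a-\frac12\sum_{a\in I,\,b\notin I}s_{ab}=\ell\cdot k_I+\tfrac12k_I^2 .
\]
For almost every $u'$,
\begin{equation}\label{N}
N(u')=\sum_{\rho\in S_n}\prod_{j=1}^{r}\frac1{L_{I_j}(u')}\,,\qquad I_j=\{\rho_1,\dots,\rho_j\}.
\end{equation}
This is the nodal $n$-gon formula of \cite{GMMT1,GMMT2,HY}. We include a derivation, to fix the normalization and to deal with the forward limit.

First let the $s_{ab}$ be generic complex numbers, with $L_I$ defined by its first expression. In the variables $w_a=e^{x_a}$, the equations $U^0=u'$ are the critical point equations of
\[
W^0=\sum_{a=1}^r\Big(u_a-\frac12\sum_{b\neq a}s_{ab}\Big)\log w_a+\sum_{a<b}s_{ab}\log(w_a-w_b).
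\]
This is a generic tree-level potential on ${\cal M}_{0,n+2}$, with two more punctures at $0$ and $\infty$. For a logarithmic top form $\varphi=f\,d^rx$, the tree-level formula \cite{CHY2,DG}, in the form given in \cite{Miz1} and \cite[Theorem 2.1]{Miz2}, states that
\[
\sum_{dW^0=0}\frac{f^2}{\det(-\partial^2W^0)}=\sum_{v}\frac{({\rm Res}_v\,\varphi)^2}{\prod_{e}{\rm Res}_e\,dW^0}\,.
\]
Here $v$ runs over the trivalent trees, which are the corners of $\overline{\cal M}_{0,n+2}$, and $e$ over the $r$ boundary divisors through $v$.

Take $\varphi=\prod_adw_a/w_a$. It has poles only on the divisors that separate $0$ from $\infty$. On the divisor where the punctures in $I$ go to $0$, the residue of $dW^0$ is $L_I$. The corners that contribute are the $n!$ half-ladders, each with residue $\pm1$. This gives \eqref{N} for generic $s_{ab}$.

Both sides of \eqref{N} are continuous in $s_{ab}$, as distributions in $u'$. On the right, each term is a product of inverses of translates of independent linear forms. On the left, the pairing with a test function $\phi$ is $\int\phi(U^0)\overline{\J^0}$. The number of non-degenerate solutions is bounded by B\'ezout's theorem, so the integrand is bounded in $L^2$. As in section \ref{sec:limit}, the shell $j$ contributes at most $C(j+1)^{r/2}e^{-j/n}$, uniformly for bounded $s_{ab}$. Vitali's theorem on each shell gives the continuity. Hence \eqref{N} holds for our kinematics too.

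\subsection{Feynman propagators}

To regroup the terms of \eqref{nodalsum}, we need absolute convergence.

\begin{lemma}\label{lattice}
For each $\rho\in S_n$,
\[
\sum_{m\in\Z^r}\int_K\frac{du}{|P_m|\prod_{j=1}^r|L_{I_j}(u'+Gm)|}<\infty .
\]
\end{lemma}

\begin{proof}
Put $v=u'+Gm$ and $Q(v)=\frac12v\cdot G^{-1}v$. Then $P_m=u_0-Q(u')+Q(v)$, so the integral of $1/|P_m|$ over $u_0$ is at most $C/(1+|Q(v)|)$. The ranges of $v$ for different $m$ have bounded overlap, and they lie in $|\im v|\le R$.

Use the coordinates $v_j=(\ell+m\cdot k)\cdot k_{I_j}$, which are real linear combinations of the components of $v$. It is enough to bound
\[
\int_{|\im v_j|\le C}\frac{\prod_jd^2v_j}{(1+|Q|)\prod_j|v_j+\frac12k_{I_j}^2|}\,.
\]

By Cramer's rule, the coefficient of $v_j^2$ in $Q$ is a non-zero multiple of the Gram determinant of the $k_{I_i}$ with $i\ne j$. Their span contains the $n-2\ge2$ independent null vectors $k_{\rho_i}$ with $i\ne j,j+1$. So this coefficient is not zero. Factorizing $Q$ in $v_j$ then shows that the integral of $(1+|Q|)^{-1}$ over the strip $|\im v_j|\le C$ is bounded, uniformly in the other variables.

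Bounded regions contribute a finite amount. Consider the region where $|v_j|$ is the largest coordinate and lies in $[M,2M]$, with $M$ large. The $v_j$ integral gives $O(1/M)$, and each of the others gives $O(\log M)$. The sum of $M^{-1}(\log M)^{r-1}$ over dyadic $M$ converges.
\end{proof}

Let $e_1,\dots,e_r$ be the basis of $\Z^r$, and put $e_n=-\sum_{a\le r}e_a$ and $e_I=\sum_{a\in I}e_a$. Then $L_I(u'+Gm)=P_{m+e_I}-P_m$. By \eqref{nodalsum}, \eqref{N} and Lemma \ref{lattice}, for almost every $u$,
\begin{equation}
{\cal A}_0=\sum_{m}\sum_{\rho\in S_n}\frac1{P_m}\prod_{j=1}^r\frac1{P_{m+e_{I_j}}-P_m}\,,
\end{equation}
and the series converges absolutely.

A pair $(m,\rho)$ describes a closed lattice polygon with steps $e_{\rho_1},\dots,e_{\rho_n}$ and a marked vertex $m$. Collect the $n$ markings of one polygon, with vertices $m_1,\dots,m_n$, and use partial fractions:
\[
\sum_{i=1}^n\frac1{P_{m_i}}\prod_{j\ne i}\frac1{P_{m_j}-P_{m_i}}=\prod_{i=1}^n\frac1{P_{m_i}}\,.
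\]
An unmarked polygon is specified by the vertex that follows the step $e_n$, and by the order of the other $n-1$ steps. This gives \eqref{main}, and completes the proof of the theorem. \qed

On the nodal sphere, the $n$ markings can be combined only after shifting $\ell$ differently in each term. On the torus, all the shifted terms are already present.

\subsection{The recurrence relation}

For completeness, we show that the recurrence of \cite{CG} is solved by \eqref{N}. This was conjectured there and checked up to nine points.

Let $S$ be a set of null legs, one of which, called $n$, is distinguished. Let $k_\pm$ be off-shell momenta with $k_++k_-+k_S=0$. Put $Z_J=\frac12(k_++k_J)^2$ for $J\subset S$. Choose another leg $1\in S$. The recurrence is
\begin{equation}\label{rec}
{\cal I}(S,n|k_-,k_+)=\sum_{1\in I\subset S\setminus\{n\}}
\frac{{\cal I}(I,1|k_-+k_{S\setminus I},k_+)\ {\cal I}(S\setminus I,n|k_-,k_++k_I)}{Z_I-Z_\emptyset}+(k_+\leftrightarrow k_-),
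\end{equation}
with ${\cal I}=1$ for a single leg.

Define $\ell_J=Z_J-Z_\emptyset$ if $n\notin J$, and $\ell_J=Z_J-Z_S$ if $n\in J$. Consider the sum, over orderings of $S$, of $\prod_J1/\ell_J$, where $J$ runs over the non-empty proper initial segments. Add $\zeta$ to $\ell_J$ when $J$ contains $1$ but not $n$, and subtract $\zeta$ when $J$ contains $n$ but not $1$. Every term now vanishes as $\zeta\to\infty$.

At the pole $\zeta=Z_\emptyset-Z_I$, with $1\in I$ and $n\notin I$, the denominators with $1\in J$ and $n\notin J$ become $Z_J-Z_I$. The residue is therefore the product of the two sums for $I$ and $S\setminus I$, with the arguments shown in \eqref{rec}. The poles of the other kind give the exchanged terms, on reversing the orderings. By Cauchy's theorem, our sum obeys \eqref{rec}, and so it equals ${\cal I}$. At $k_+=-k_-=\ell$ we have $\ell_J=L_J$, and we recover \eqref{N}.

\section{Four-particle Example}\label{sec:example}

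For $n=4$ we have $\det G=2s_{12}s_{13}s_{23}$. The hypothesis of the theorem is just that no Mandelstam invariant vanishes. With $\ell_m=\ell+m_1k_1+m_2k_2+m_3k_3$, the theorem reads
\begin{equation}
\sum_{\text{all solutions}}\frac1\J=\sum_{m\in\Z^3}\sum_{\rho\in S_3}
\frac{16}{\ell_m^2\,(\ell_m+k_{\rho_1})^2\,(\ell_m+k_{\rho_1}+k_{\rho_2})^2\,(\ell_m-k_4)^2}\,.
\end{equation}
The four-graviton correlator of the type II ambitwistor string is the constant $t_8t_8R^4$ \cite[section 4.1]{CT}. So the sum over all solutions on smooth tori gives $t_8t_8R^4$ times the scalar boxes, with their routings summed. These are the boxes of the one-loop supergravity amplitude \cite{GSB}. In \cite{CT} the boxes were recovered from the torus at leading order near a triple cut. The identity above holds for almost every loop momentum.

\section{Discussion}\label{sec:disc}

We have evaluated the $n$-gon as a sum over smooth elliptic curves, at fixed loop momentum and for every $n\geq4$. Three ingredients were needed. The loop momentum must be a period of $\Omega^\mu$ at every modulus. The punctures must be allowed to wind around the b-cycle, which supplies the shifts that complete the Feynman propagators. Finally, the modulus ranges over the whole strip, where the boundary at $\im\tau=0$ gives no contribution. In geometric terms, we sum over all choices of the cycle that carries the loop momentum.

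The result has limits. It holds for almost every complex $\ell$, and we make no claim on the real slice, which has measure zero. It is an identity between integrands. The prescription of \cite{GMMT2} keeps only the solutions in one fundamental domain and integrates over $\ell$. Comparing the two would require a choice of contour, which we have not studied.

A natural next step is to include correlators with poles at coinciding punctures, which are needed for gravity beyond four points. Lemma \ref{volume} would then have to be replaced by a weighted estimate. At higher genus, the analogue of $X$ should be a cover of moduli space on which the fluxes through all a-cycles are single-valued. It would be interesting to know whether the sum over solutions converges there as well.

\end{document}
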